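\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The optimal Gevrey regularity of diagonal Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators $\dv_y(A(y)\nabla_y)+\sum_j a_j(y)\partial_{x_j}^2$, where $A$ is analytic and positive definite and the $a_j$ are arbitrary non-negative analytic functions of several variables, not identically zero. For every $s\ge1$ we give a necessary and sufficient condition for Gevrey hypoellipticity of order $s$, and we find the best order in each variable $x_j$. The condition compares the widths of the control balls in different directions. The optimal exponent is rational and is attained. In particular we characterise the analytic hypoelliptic operators of this class, and we obtain a closed formula for the exponent when the $a_j$ are sums of squares of monomials.
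\end{abstract}

\maketitle

\section{Introduction}

A diffusion which is non-degenerate in the variables $y\in\RR^m$, and whose strength in the remaining variables $x\in\RR^d$ depends only on $y$, leads to the equation
\begin{equation}\label{P}
Pu=f,\qquad P=\dv_y\big(A(y)\nabla_y\big)+\sum_{j=1}^d a_j(y)\,\partial_{x_j}^2 .
\end{equation}
If the coefficients are analytic and no $a_j\ge0$ vanishes identically, then $u$ is smooth wherever $f$ is. However, $u$ need not be analytic where $f$ is analytic. The defect is measured by the Gevrey classes $G^s$, $s\ge1$, and one asks for which $s$ the hypothesis $f\in G^s$ forces $u\in G^s$. An answer has two parts:
\begin{enumerate}[(a)]
\item an estimate, in some class $G^s$, valid for all solutions;
\item a proof that some solution lies in no better class.
\end{enumerate}

For sums of squares of analytic vector fields, Derridj and Zuily \cite{DZ} bounded the exponent by the length of the commutators needed in H\"ormander's condition. This bound is often not optimal, and much of what is known about the true exponent has been learnt from operators of the form \eqref{P}. Grushin \cite{Gr} proved analyticity for quasi-homogeneous models such as $\partial_y^2+y^{2k}\partial_x^2$. Baouendi and Goulaouic \cite{BG} found that analyticity fails for $\partial_{y_1}^2+\partial_{y_2}^2+y_1^2\partial_x^2$, and Oleinik \cite{Ol} that it fails for
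\[
\partial_y^2+y^{2(p-1)}\partial_{x_1}^2+y^{2(q-1)}\partial_{x_2}^2,\qquad 1\le p<q .
\]
Christ \cite{Ch1} showed that the optimal exponent of the last operator is $q/p$. Bove and Tartakoff \cite{BT} refined this variable by variable, and Matsuzawa \cite{Ma} studied Gevrey regularity for quasi-homogeneous Grushin operators. Christ \cite{Ch2} then proposed that Gevrey hypoellipticity should in general be decided by a geometric condition on phase space.

When $m\ge2$ and no homogeneity is present, the exponent is much harder to guess. Albano, Bove and Mughetti \cite{ABM} disproved Treves' conjecture on analytic hypoellipticity by means of the operator
\begin{equation}\label{ABM}
\Delta_y+\big(y_1^{2(n-1)}+y_2^{2(p-1)}\big)\partial_{x_1}^2+\big(y_1^{2(n-1)}+y_2^{2(q-1)}\big)\partial_{x_2}^2,\qquad 1<n<p<q,
\end{equation}
whose optimal exponent $s_0$ they found to be given by
\begin{equation}\label{s0}
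\frac1{s_0}=\frac1n+\frac{n-1}{n}\,\frac{p-1}{q-1}.
\end{equation}
Further families, not all of the form \eqref{P}, are treated in \cite{BM1,BM2}. To our knowledge, the optimal exponent of \eqref{P} has so far been determined only for particular families of coefficients. In this article we determine it for all analytic coefficients, in all dimensions.

The answer is expressed through the numbers
\[
\delta_j(y,r)=r\max_{\overline{B(y,r)}}\sqrt{a_j}.
\]
One may think of $\delta_j(y,r)$ as the width, in the direction $x_j$, of the control ball of radius $r$. An oscillation $e^{i\lambda x_j}$ is hardly damped above a ball $B(y,r)$ for which $\lambda\delta_j(y,r)\le1$, and it can reach a given point from outside in two ways. It can travel in another direction $x_k$ while remaining above one such ball; its amplitude is then reduced by a factor $\exp(-C/\delta_k(y,r))$. It can also travel in the $y$ variables along a chain of such balls, losing a fixed factor in each. Regularity of order $s$ requires a reduction by $\exp(-c\lambda^{1/s})$ in both cases. We prove that there is no other obstruction.

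\begin{theorem*}
The operator \eqref{P} is $G^s$-hypoelliptic if and only if both of the following hold.
\begin{enumerate}[\rm(1)]
\item For all $j,k$, the inequality $\delta_k(y,r)^s\le C\delta_j(y,r)$ holds for small $r$, locally uniformly in $y$.
\item For all $j$, the points at which $a_j$ vanishes to an order greater than $2(s-1)$ are isolated.
\end{enumerate}
\end{theorem*}

The full statement, Theorem \ref{th}, also gives the best exponent in each variable $x_j$. Its consequences are collected in Section \ref{secresults}.

Concerning (a), we combine the uncertainty principle of Fefferman and Phong \cite{Fe} with Agmon's weighted estimates \cite{Ag} and a change of contour in the frequency variables. The link between Gevrey regularity and the invertibility of a family of operators at complex frequencies is well known from Christ's work, see \cite{Ch1,Ch2}.

Concerning (b), the classical device is to test an a priori inequality on solutions $e^{i\lambda x_j+\kappa x_k}v(y)$, where $v$ is an eigenfunction; see \cite{Ol}, and \cite{Ho,KS} for the analogous $C^\infty$ problem. In the absence of homogeneity it is difficult to know where such an eigenfunction lives, and already \eqref{ABM} required a semiclassical analysis. We avoid this difficulty by taking for $v$ the ground state of a small ball of our choice, extended by zero. This gives only a subsolution, but the maximum principle places above it a true solution, defined on a fixed neighbourhood and not much larger.

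The positivity used in this last step comes from the diagonal form of $P$, and the criterion is not valid without it (Remark \ref{remheis}). We do not treat general sums of squares.

\section{Notations}

Points of $\RR^m\times\RR^d$ are written $(y,x)$ and the dual variables $(\eta,\xi)$. We denote by $B(y,r)$ the open Euclidean ball of $\RR^m$, by $e_k$ the vectors of the canonical basis, and by $\mathbf 1_E$ the characteristic function of a set $E$. We set $\langle t\rangle=(1+|t|^2)^{1/2}$. The order of vanishing of a function $f$ at $y$ is written $\ord_yf$. The letters $c$, $C$ stand for positive constants which may change at each occurrence, and $X\approx Y$ means $cY\le X\le CY$. The partial Fourier transform is
\[
\widehat g(y,\zeta)=\int_{\RR^d}e^{-ix\cdot\zeta}g(y,x)\,dx .
\]

\begin{definition}
Let $W\subset\RR^{m+d}$ be open, $s\ge1$, and $u\in C^\infty(W)$. We write $u\in G^s(W)$ if for every compact $K\subset W$ there is $C$ such that $\sup_K|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!^s$ for all $\alpha$. We say that $u$ is \emph{of class $G^s$ in $x_j$} if for every compact $K\subset W$ there is $C$ such that
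\[
\|\partial_{x_j}^Nu\|_{L^2(K)}\le C^{N+1}N!^s\qquad\text{for all }N\ge0 .
\]
An operator $P$ is \emph{$G^s$-hypoelliptic} in an open set if, for each open subset $W$ of that set, $u\in\mathcal D'(W)$ and $Pu\in G^s(W)$ imply $u\in G^s(W)$. For $s=1$ this is analytic hypoellipticity.
\end{definition}

We use three standard facts from \cite{Hor}.

First, if $K$ is a compact subset of an open set $O$, there are functions $\chi_N\in C_c^\infty(O)$, $N\ge1$, equal to $1$ on $K$, such that
\begin{equation}\label{Ehr}
|\partial^{\alpha+\beta}\chi_N|\le C_\alpha(C_\alpha N)^{|\beta|}\qquad\text{for all $\alpha$ and all }|\beta|\le N
\end{equation}
(Ehrenpreis cut-off functions, \cite[Sections 1.4 and 8.4]{Hor}).

Secondly, $u\in G^s(W)$ if and only if its Gevrey wave front set $\WF_s(u)$ is empty \cite[Theorem 8.4.5]{Hor}. Recall that $(z,\theta_0)\notin\WF_s(u)$ means that there is a bounded sequence of compactly supported distributions $u_N$, equal to $u$ in a fixed neighbourhood of $z$, whose Fourier transforms in all variables are bounded by $C(CN^s/|\theta|)^N$ in a fixed conic neighbourhood of $\theta_0$.

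Thirdly, if $P$ has analytic coefficients, then $\WF_s(u)$ is contained in the union of $\WF_s(Pu)$ and the characteristic set of $P$ \cite[Theorem 8.6.1]{Hor}.

\section{Setting of the problem and results}\label{secresults}

Let $U\subset\RR^m$ be open and connected. We consider the operator \eqref{P} on $U\times\RR^d$ under the following hypotheses:
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&A\text{ is a real symmetric positive definite matrix, analytic in }U,\\
&a_1,\dots,a_d\text{ are analytic in }U,\quad a_j\ge0,\quad a_j\not\equiv0 .
\end{aligned}\right.
\end{equation}

By a theorem of Oleinik and Radkevich \cite[Chapter II, \S6]{OR}, an operator $\sum\partial_k(a^{kl}\partial_l)$ with a smooth non-negative symmetric matrix is $C^\infty$-hypoelliptic if the vector fields $\sum_la^{kl}\partial_l$ and their iterated brackets span the tangent space at every point. Since each $a_j$ vanishes to finite order, this applies to $P$. All the solutions considered below are therefore smooth.

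For $s\ge1$ and $j\in\{1,\dots,d\}$ we set
\[
\delta_j(y,r)=r\max_{\overline{B(y,r)}}\sqrt{a_j},\qquad
\Sigma_j(s)=\{y\in U:\ \ord_ya_j>2(s-1)\},
\]
and we introduce two conditions.
\begin{itemize}
\item[(C1)] For every compact $K\subset U$ there are $C,r_0>0$ such that
\[
\delta_k(y,r)^s\le C\,\delta_j(y,r)\qquad\text{for all }y\in K,\ 0<r\le r_0,\ 1\le k\le d .
\]
\item[(C2)] The set $\Sigma_j(s)$ is discrete.
\end{itemize}

\begin{theorem}\label{th}
Assume \eqref{hyp}, and let $s\ge1$ and $j\in\{1,\dots,d\}$. The following assertions are equivalent.
\begin{enumerate}[\rm(i)]
\item For every open $W\subset U\times\RR^d$, every $u\in\mathcal D'(W)$ with $Pu\in G^s(W)$ is of class $G^s$ in $x_j$.
\item For every open $W\subset U\times\RR^d$, every $u\in\mathcal D'(W)$ with $Pu=0$ is of class $G^s$ in $x_j$.
\item Conditions {\rm(C1)} and {\rm(C2)} hold for $j$ and $s$.
\end{enumerate}
Moreover, $P$ is $G^s$-hypoelliptic in $U\times\RR^d$ if and only if {\rm(C1)} and {\rm(C2)} hold for every $j$.
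\end{theorem}

\begin{remark}\label{remcomp}
The conditions do not involve $A$. They are unchanged if each $a_j$ is replaced by a locally comparable analytic function. Since hypoellipticity is a local property and $P$ commutes with translations in $x$, one may replace $\RR^d$ in the theorem by any non-empty open subset.
\end{remark}

\begin{corollary}\label{corrat}
For every $y_0\in U$ and every $j$ there is a rational number $s_j(y_0)\ge1$ such that the assertions of Theorem \ref{th} hold for $j$ and $s$, with $U$ replaced by some neighbourhood of $y_0$, if and only if $s\ge s_j(y_0)$. Thus $P$ is $G^s$-hypoelliptic in a neighbourhood of $(y_0,x_0)$ if and only if $s\ge\max_js_j(y_0)$.
\end{corollary}

Corollary \ref{corrat} is proved in Section \ref{secrat}.

\begin{corollary}\label{coran}
The operator $P$ is analytic hypoelliptic in $U\times\RR^d$ if and only if the functions $a_1,\dots,a_d$ are locally comparable to one another and their zeros are isolated.
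\end{corollary}

\begin{proof}
For $s=1$ the set $\Sigma_j(s)$ is the zero set of $a_j$. Dividing (C1) by $r$ and letting $r\to0$ gives $a_k\le Ca_j$ on compact sets. Conversely, this inequality implies (C1).
\end{proof}

When the coefficients are sums of squares of monomials, the exponents can be read off their Newton polyhedra.

\begin{corollary}\label{cormon}
Suppose that $a_j\approx\sum_{\alpha\in E_j}y^{2\alpha}$ near the origin, where each $E_j$ is a non-empty finite set of multi-indices. Put $n_j(t)=\min_{\alpha\in E_j}\alpha\cdot t$, and let $t^{(i)}\in\RR^m$ have $i$-th entry $0$ and all other entries $1$. Then
\begin{equation}\label{formula}
s_j(0)=\max\Big\{\max_{1\le k\le d}\ \max_{t\in[0,1]^m}\frac{1+n_j(t)}{1+n_k(t)},\quad 1+\max_{1\le i\le m}n_j(t^{(i)})\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
For small $y$ and $r$, write $|y_i|+r=r^{t_i}$ with $t\in[0,1]^m$. Then $\delta_j(y,r)\approx r^{1+n_j(t)}$. Conversely, given $t\in[0,1]^m$ and a small fixed $\e>0$, the choice $y_i=\e r^{t_i}$ gives $\delta_j(y,r)\approx r^{1+n_j(t)}$ for all $j$. Hence (C1) holds near $0$ if and only if $s(1+n_k)\ge1+n_j$ on $[0,1]^m$ for all $k$.

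Next, $\ord_ya_j=2n_j(t)$, where $t_i=1$ if $y_i=0$ and $t_i=0$ otherwise. Since $n_j$ is non-decreasing in each variable, the largest order at points $y\ne0$ is $2\max_in_j(t^{(i)})$, and it is attained along a coordinate axis. So (C2) holds near $0$ if and only if $s\ge1+\max_in_j(t^{(i)})$.
\end{proof}

\begin{remark}
Formula \eqref{formula} contains the exponents recalled in the introduction. For the Baouendi--Goulaouic operator its second term equals $2$. If $m=1$ and $\ord_0a_j=2(p_j-1)$, it gives $s_j(0)=p_j/\min_kp_k$.

For the operator \eqref{ABM} the second term equals $1$. With $\beta=(p-1)/(q-1)$ we have $n_1\ge\beta n_2$ and $n_2\le n-1$, with equality in both at $t=(1,\frac{n-1}{q-1})$. Therefore $s_2(0)=n/(1+\beta(n-1))$, which is \eqref{s0}. Also $s_1(0)=1$.
\end{remark}

\begin{remark}
Here is an example which is not monomial. Let $m=d=2$, $g=y_1^3-y_2^2$, and
\[
a_1=g^2+|y|^{2p},\qquad a_2=g^2+|y|^{2q},\qquad 1\le p<q,\quad q\ge3 .
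\]
We claim that
\[
s_1(0)=1,\qquad s_2(0)=\frac{4q-3}{2p+2q-3}.
\]
The only zero of $a_1$ and $a_2$ is the origin, and $a_2\le a_1$ near it, so only (C1) with $j=2$, $k=1$ has to be examined.

For small $y$ and $r$, the maximum $X$ of $|g|$ on $\overline{B(y,r)}$ is comparable to $|g(y)|+r|\nabla g(y)|+r^2$. If $|y_2|\ge\frac12|y_1|^{3/2}$, then $|\nabla g(y)|\ge c|y|^{3/2}$. Otherwise $|g(y)|\ge c|y|^3$. In both cases $X\ge c(r^2+r|y|^{3/2})$, and the reverse inequality holds on the cusp $g=0$.

Write $|y|+r=r^t$ with $t\in[0,1]$. Then $X\approx r^\nu$ for some $0\le\nu\le\min(2,1+3t/2)$, the upper bound being reached on the cusp, and
\[
\delta_1\approx r^{1+\min(\nu,pt)},\qquad\delta_2\approx r^{1+\min(\nu,qt)} .
\]
The ratio of the second exponent to the first is non-decreasing in $\nu$. For the largest $\nu$, it increases with $t$ until $qt=1+3t/2$ and does not increase afterwards. Its maximum is thus $(1+qt)/(1+pt)$ with $t=2/(2q-3)$, which is the value claimed.
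\end{remark}

\begin{remark}\label{remheis}
The criterion does not extend as it stands to non-diagonal matrices. The operator $\partial_y^2+(\partial_{x_1}+y\partial_{x_2})^2$ has diagonal coefficients $1$ and $y^2$, for which (C1) would require $s\ge2$. Yet it is analytic hypoelliptic \cite{Ta,Tr}. We also point out that Theorem \ref{th} gives the best isotropic exponent and the best exponent in each $x_j$, but not the best partial exponent in the $y$ variables. The latter can be smaller than $\max_js_j$, see \cite{BT}.
\end{remark}

\section{Technical preliminaries and a priori estimates}\label{secapriori}

Let $D$ be a ball whose closure lies in $U$. For $\zeta\in\CC^d$ we consider the operator
\[
H_\zeta=-\dv(A\nabla)+\sum_{k=1}^d\zeta_k^2\,a_k
\]
in $L^2(D)$, with domain $H^2(D)\cap H^1_0(D)$. For real $\xi$ its quadratic form is
\[
Q_\xi(v)=\int_DA\nabla v\cdot\nabla\bar v+\sum_{k=1}^d\xi_k^2\,a_k|v|^2\,dy .
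\]
Poincar\'e's inequality, and the fact that $a_k\ge0$, give
\begin{equation}\label{Qlow}
Q_\xi(v)\ge Q_{\xi_je_j}(v)\ge c\|v\|^2_{H^1(D)}\qquad\text{for all }v\in H^1_0(D).
\end{equation}
The purpose of this section is the following estimate for the inverse of $H_\zeta$.

\begin{proposition}\label{propres}
Assume {\rm(C1)} and {\rm(C2)} for $j$ and $s$. Let $D=B(y_0,4R)$ be such that $\overline D\subset U$ and $\overline D\cap\Sigma_j(s)\subset\{y_0\}$. There are $c_0,C>0$ such that, with
\[
\tau(t)=c_0\langle t\rangle^{1/s},
\]
the following hold for all $\xi\in\RR^d$.
\begin{enumerate}[\rm(a)]
\item If $\zeta=\xi+i\sigma e_k$ with $1\le k\le d$, $\sigma\in\RR$ and $|\sigma|\le\tau(\xi_j)$, then $H_\zeta$ is invertible and the norm of $H_\zeta^{-1}$ in $L^2(D)$ is at most $C$.
\item If $g\in L^2(D)$ vanishes in $B(y_0,2R)$, then
\[
\|H_\xi^{-1}g\|_{L^2(B(y_0,R))}\le Ce^{-\tau(\xi_j)}\|g\|_{L^2(D)} .
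\]
\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first says that on small balls the coefficients behave like polynomials of bounded degree. The function $y\mapsto\ord_ya_j$ is finite and upper semicontinuous, hence bounded on compact sets, so the lemma applies to every compact subset of $U$.

\begin{lemma}\label{lempoly}
Let $f$ be one of the functions $a_j$, let $K\subset U$ be compact, and let $L$ be an integer such that $\ord_yf\le L$ for all $y\in K$. There are $c,r_0>0$ such that, for $y\in K$ and $0<r\le r_0$,
\begin{equation}\label{poly}
\max_{\overline{B(y,r)}}f\ge cr^L,\qquad\int_{B(y,r/2)}f\ge cr^m\max_{\overline{B(y,r)}}f .
\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\sum_{|\alpha|\le L}|\partial^\alpha f|\ge c$ on $K$. For $|z|\le1$, Taylor's formula gives
\[
f(y+rz)=T(z)+O(r^{L+1}),
\]
where $T$ is a polynomial of degree at most $L$. The sum $\|T\|$ of the moduli of its coefficients is at least $cr^L$, so the remainder is $O(r\|T\|)$. All norms on polynomials of degree at most $L$ are equivalent. Hence, for $r$ small, both $\max_{|z|\le1}f(y+rz)$ and $\int_{|z|<1/2}f(y+rz)\,dz$ are comparable to $\|T\|$.
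\end{proof}

The function $r\mapsto\delta_j(y,r)$ is continuous, strictly increasing, and tends to $0$ with $r$. By \eqref{poly} there is $\lambda_0\ge1$ such that, for $\lambda\ge\lambda_0$ and $y\in\overline D$, the equation
\begin{equation}\label{rho}
\lambda\,\delta_j(y,\rho)=1
\end{equation}
has a unique solution $\rho=\rho(y,\lambda)$. This solution tends to $0$ as $\lambda\to\infty$, uniformly in $y$. The next lemma is an elementary form of the uncertainty principle \cite{Fe}.

\begin{lemma}\label{lemFP}
There are $C$ and $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, and let $w\ge0$ be a measurable function such that $w\le\rho(y,\lambda)^{-2}$ in $B(y,\rho(y,\lambda))$ for every $y\in\overline D$. Then
\[
\int_Dw|v|^2\le C\,Q_{\lambda e_j}(v)\qquad\text{for all }v\in H^1_0(D).
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero. Fix $y\in\overline D$, and put $\rho=\rho(y,\lambda)$, $B=B(y,\rho)$ and $V=\lambda^2a_j$. By \eqref{rho} and \eqref{poly}, if $\lambda_0$ is large enough,
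\[
V\le\rho^{-2}\ \text{ in }B,\qquad\int_BV\ge c\rho^{m-2}.
\]
Let $v_B$ be the mean of $v$ over $B$. Poincar\'e's inequality gives $\int_B|v-v_B|^2\le C\rho^2\int_B|\nabla v|^2$. Consequently
\[
c\rho^{m-2}|v_B|^2\le2\int_BV|v|^2+2\rho^{-2}\int_B|v-v_B|^2\le C\int_B|\nabla v|^2+V|v|^2 ,
\]
and
\[
\int_Bw|v|^2\le\rho^{-2}\int_B|v|^2\le C\int_B|\nabla v|^2+V|v|^2 .
\]
By Besicovitch's theorem, $\overline D$ is covered by countably many of these balls, with an overlap bounded in terms of $m$. Summing over them proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propres}]
Let $E=\{R\le|y-y_0|\le2R\}$. We first show that
\begin{equation}\label{key}
\langle\xi_j\rangle^{2/s}\int_D\Big(\mathbf 1_E+\sum_{k=1}^da_k\Big)|v|^2\le C\,Q_\xi(v)\qquad\text{for all }\xi\in\RR^d,\ v\in H^1_0(D).
\end{equation}
For bounded $\xi_j$ this follows from \eqref{Qlow}. Let therefore $\lambda=|\xi_j|$ be large, $y\in\overline D$, and $\rho=\rho(y,\lambda)$.

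By (C1) and \eqref{rho}, we have in $B(y,\rho)$
\[
\lambda^{2/s}a_k\le\lambda^{2/s}\rho^{-2}\delta_k(y,\rho)^2\le C\rho^{-2}\big(\lambda\delta_j(y,\rho)\big)^{2/s}=C\rho^{-2}.
\]
If $B(y,\rho)$ meets $E$, then $y$ belongs to the compact set $\{R/2\le|y-y_0|\le3R\}$, which is disjoint from $\Sigma_j(s)$. Lemma \ref{lempoly}, applied to this set with $L=\lfloor2(s-1)\rfloor$, gives
\[
\lambda^{-1}=\delta_j(y,\rho)\ge c\rho^{1+L/2}\ge c\rho^s .
\]
Thus $\lambda^{2/s}\mathbf 1_E\le C\rho^{-2}$ in $B(y,\rho)$, whether or not this ball meets $E$. Inequality \eqref{key} now follows from Lemma \ref{lemFP} and \eqref{Qlow}.

{\it Proof of} (a). For $v\in H^1_0(D)$, the real part of the form of $H_\zeta$ equals
\[
Q_\xi(v)-\sigma^2\int_Da_k|v|^2 .
\]
If $c_0$ is small, \eqref{key} shows that this is at least $\frac12Q_\xi(v)$. The assertion follows from \eqref{Qlow}, the Lax--Milgram theorem and elliptic regularity.

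{\it Proof of} (b). Fix a smooth function $\phi$ with $0\le\phi\le1$, equal to $1$ in $B(y_0,R)$ and to $0$ outside $B(y_0,2R)$. Put $\psi=\tau(\xi_j)\phi$, $h=H_\xi^{-1}g$ and $v=e^\psi h$. Then
\[
\re\int_Dg\,e^{2\psi}\bar h=Q_\xi(v)-\int_D(A\nabla\psi\cdot\nabla\psi)|v|^2 .
\]
Since $\nabla\psi$ is supported in $E$, \eqref{key} shows that the right-hand side is at least $\frac12Q_\xi(v)\ge c\|v\|_{L^2}^2$, provided $c_0$ is small. Since $\psi=0$ wherever $g\ne0$, the left-hand side is at most $\|g\|_{L^2}\|v\|_{L^2}$. Hence $\|v\|_{L^2}\le C\|g\|_{L^2}$. As $v=e^{\tau(\xi_j)}h$ in $B(y_0,R)$, this proves (b).
\end{proof}

\section{Oscillating solutions}\label{secosc}

In this section we assume only \eqref{hyp}. We construct two families of solutions of $Pu=0$ which satisfy $\partial_{x_j}u=i\lambda u$. They correspond to the two ways of travelling described in the introduction.

\begin{proposition}\label{propx}
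Let $k\ne j$, and let $D=B(y_0,4R)$ have its closure in $U$. Put
\[
W=D\times(-1,1)^d,\qquad W'=B(y_0,2R)\times(0,\tfrac12)^d .
\]
There are $C,r_0>0$ with the following property. If $|y-y_0|\le R$, $0<r\le r_0$ and $\lambda=1/\delta_j(y,r)$, there is a non-zero $u\in L^2(W)$ such that $Pu=0$ and $\partial_{x_j}u=i\lambda u$ in $W$, and
\begin{equation}\label{growthx}
\|u\|_{L^2(W)}\le e^{C/\delta_k(y,r)}\|u\|_{L^2(W')} .
\end{equation}
\end{proposition}

\begin{proof}
We take $r_0\le R$ so small that \eqref{poly} holds for $a_k$ and $\delta_k(y,r)\le1$. Write $B=B(y,r)$, and let $Q(\cdot,\cdot)$ be the real bilinear form associated with $Q_{\lambda e_j}$.

{\it Step 1: a ground state.} Define $\kappa>0$ by
\[
\kappa^2=\min\Big\{Q(v,v):\ v\in H^1_0(B),\ \int_Ba_kv^2=1\Big\}.
\]
The minimum is attained, because $H^1_0(B)$ is compactly embedded in $L^2(B)$. We choose a minimiser $v\ge0$.

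To estimate $\kappa$, take $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$, $\theta=1$ in $B(y,r/2)$ and $|\nabla\theta|\le C/r$. Since $\lambda^2a_j\le r^{-2}$ in $B$, we have $Q(\theta,\theta)\le Cr^{m-2}$. By \eqref{poly}, $\int a_k\theta^2\ge cr^{m-2}\delta_k(y,r)^2$. Therefore
\begin{equation}\label{kappa}
\kappa\le C/\delta_k(y,r).
\end{equation}
The function $v$ solves $-\dv(A\nabla v)+\lambda^2a_jv=\kappa^2a_kv$ in $B$. It is smooth up to $\partial B$, where its outer conormal derivative is non-positive. After extending $v$ by zero, we obtain from Green's formula
\begin{equation}\label{sub}
Q(v,\varphi)\le\kappa^2\int_Da_kv\varphi\qquad\text{for all }\varphi\in H^1_0(D),\ \varphi\ge0 .
\end{equation}

{\it Step 2: a subsolution.} Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. On the cylinder $D\times\RR$, whose last variable we call $t$, set
\[
\vartheta(t)=e^{\kappa t}\chi(t),\qquad w_0=v\,\vartheta .
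\]
For $\e\in(0,1)$ consider, on $H^1_0(D\times\RR)$, the coercive form
\[
\mathcal E_\e(w,\varphi)=\int_{D\times\RR}A\nabla_yw\cdot\nabla_y\varphi+(a_k+\e)\,\partial_tw\,\partial_t\varphi+\lambda^2a_jw\varphi .
\]
By \eqref{sub} and an integration by parts in $t$,
\begin{equation}\label{sub2}
\mathcal E_\e(w_0,\varphi)\le\int_{D\times\RR}F_\e\varphi\quad\text{for all }\varphi\ge0,\qquad
F_\e=a_kv\,|\kappa^2\vartheta-\vartheta''|+\e v\,|\vartheta''| .
\end{equation}
As $\e\to0$, $F_\e$ converges in $L^2$ to $F_0=a_kv\,|2\kappa\chi'+\chi''|e^{\kappa t}$. This function vanishes for $|t|<1$, and
\[
\|F_0\|_{L^2(D\times\RR)}\le Ce^{3\kappa}\|v\|_{L^2(D)} .
\]

{\it Step 3: a solution above the subsolution.} Let $w_\e\in H^1_0(D\times\RR)$ satisfy $\mathcal E_\e(w_\e,\varphi)=\int F_\e\varphi$ for all $\varphi$. Taking $\varphi=w_\e$ and using Poincar\'e's inequality in $D$, we find $\|w_\e\|_{L^2}\le C\|F_\e\|_{L^2}$, with $C$ depending only on $A$ and $D$. Taking $\varphi=(w_0-w_\e)^+$ and using \eqref{sub2}, we find $\mathcal E_\e(\varphi,\varphi)\le0$. Hence $w_\e\ge w_0$.

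Let $w$ be a weak limit in $L^2(D\times\RR)$ of a sequence $w_\e$, $\e\to0$. Then
\[
w\ge w_0,\qquad\|w\|_{L^2(D\times\RR)}\le Ce^{3\kappa}\|v\|_{L^2(D)},
\]
and, in the sense of distributions,
\[
\dv_y(A\nabla_yw)+a_k\partial_t^2w-\lambda^2a_jw=0\qquad\text{in }D\times(-1,1).
\]
The function $u=e^{i\lambda x_j}w(\cdot,x_k)$ therefore solves $Pu=0$ in $W$. We have $w\ge v$ for $0<t<\frac12$, and $B\subset B(y_0,2R)$, so $\|u\|_{L^2(W')}\ge c\|v\|_{L^2(D)}>0$. Thus
\[
\|u\|_{L^2(W)}\le Ce^{3\kappa}\|u\|_{L^2(W')} .
\]
Inequality \eqref{growthx} follows from \eqref{kappa} and $\delta_k(y,r)\le1$.
\end{proof}

\begin{proposition}\label{propy}
Let $\ell\ge1$ be an integer, and suppose that the set $\{y\in U:\ord_ya_j\ge\ell\}$ is not discrete. There are bounded open sets $W'\Subset W\Subset U\times\RR^d$ and $C>0$ with the following property. For every large $\lambda$ there is a non-zero $u\in L^2(W)$ such that $Pu=0$ and $\partial_{x_j}u=i\lambda u$ in $W$, and
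\begin{equation}\label{growthy}
\|u\|_{L^2(W)}\le\exp\big(C\lambda^{2/(\ell+2)}\big)\|u\|_{L^2(W')} .
\end{equation}
\end{proposition}

\begin{proof}
The set in question is a real analytic set with a non-isolated point, so $m\ge2$. By the curve selection lemma \cite{vdDM}, it contains a $C^1$ arc $\gamma$ of finite length with distinct endpoints $y_0$ and $y_1$. After shortening $\gamma$, we may assume that it lies in a ball $D$ with $\overline D\subset U$.

Put $r=\lambda^{-2/(\ell+2)}$. For large $\lambda$ the $8r$-neighbourhood of $\gamma$ lies in $D$. In this neighbourhood Taylor's formula gives $a_j\le Cr^\ell$, that is,
\begin{equation}\label{tube}
0\le\lambda^2a_j\le Cr^{-2}.
\end{equation}
Let
\[
h=H_{\lambda e_j}^{-1}\big(r^{-2}\mathbf 1_{B(y_1,2r)}\big).
\]
By the maximum principle $h\ge0$, and by \eqref{Qlow} $\|h\|_{L^2(D)}\le Cr^{-2}$.

In $B(y_1,2r)$ consider the function $\e(4-r^{-2}|y-y_1|^2)$. By \eqref{tube}, its image under $-\dv(A\nabla)+\lambda^2a_j$ is at most $r^{-2}$, if $\e$ is a small constant independent of $\lambda$. It vanishes on the boundary of this ball, so it lies below $h$. Hence $h\ge3\e$ in $B(y_1,r)$.

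The function $h$ is a non-negative supersolution of $-\dv(A\nabla)+\lambda^2a_j$. In view of \eqref{tube}, the weak Harnack inequality \cite[Theorem 8.18]{GT} holds on the balls $B(z,8r)$, $z\in\gamma$, with a constant independent of $\lambda$. It gives
\[
\inf_{B(z,2r)}h\ge cr^{-m}\int_{B(z,4r)}h\ge c\inf_{B(z,r)}h .
\]
Join $y_1$ to $y_0$ by at most $C/r$ points of $\gamma$, each at distance at most $r$ from the preceding one. Applying the last inequality at each of them, we obtain $h\ge e^{-C/r}$ in $B(y_0,r)$.

Finally, choose $R<|y_1-y_0|/2$ with $B(y_0,R)\subset D$, and set
\[
W=B(y_0,R)\times(-1,1)^d,\qquad W'=B(y_0,R/2)\times(0,\tfrac12)^d,\qquad u=e^{i\lambda x_j}h .
\]
For large $\lambda$ the ball $B(y_1,2r)$ does not meet $B(y_0,R)$, so $Pu=0$ in $W$. Moreover $\|u\|_{L^2(W)}\le Cr^{-2}$ and $\|u\|_{L^2(W')}\ge cr^{m/2}e^{-C/r}$. This gives \eqref{growthy}.
\end{proof}

\section{Proof of Theorem \ref{th}}

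It is clear that (i) implies (ii). We prove that (ii) implies (iii) by testing an a priori inequality on the solutions of Section \ref{secosc}. We then deduce (i) from (iii) by means of Proposition \ref{propres}, and finally we pass from regularity in the $x_j$ to regularity in all the variables.

\subsection{Proof that (ii) implies (iii)}

The following use of Baire's theorem is classical, compare \cite{Ol}.

\begin{lemma}\label{lemBaire}
Assume {\rm(ii)}, and let $W'\Subset W$ be open subsets of $U\times\RR^d$. There are $c,C>0$ such that
\begin{equation}\label{apriori}
\|u\|_{L^2(W')}\le Ce^{-c\lambda^{1/s}}\|u\|_{L^2(W)}
\end{equation}
whenever $\lambda>0$, $u\in L^2(W)$, $Pu=0$ and $\partial_{x_j}u=i\lambda u$.
\end{lemma}

\begin{proof}
The space $\mathcal N=\{u\in L^2(W):Pu=0\}$ is closed in $L^2(W)$. For integers $n\ge1$, the sets
\[
\mathcal F_n=\big\{u\in\mathcal N:\ \|\partial_{x_j}^Nu\|_{L^2(W')}\le n^{N+1}N!^s\ \text{ for all }N\ge0\big\}
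\]
are closed, convex and symmetric. By (ii) they cover $\mathcal N$. By Baire's theorem one of them has an interior point, and hence contains a ball centred at $0$. For this $n$,
\[
\|\partial_{x_j}^Nu\|_{L^2(W')}\le Cn^NN!^s\|u\|_{L^2(W)}\qquad\text{for all }u\in\mathcal N,\ N\ge0 .
\]
If $\partial_{x_j}u=i\lambda u$, the left-hand side equals $\lambda^N\|u\|_{L^2(W')}$. We take $N=\lfloor(\lambda/(en))^{1/s}\rfloor$, for which $n^NN!^s\lambda^{-N}\le e^{-N}$, and obtain \eqref{apriori}.
\end{proof}

{\it Proof of} (C1). For $k=j$ the inequality holds because $s\ge1$ and $\delta_j$ is bounded. Let $k\ne j$, and apply \eqref{apriori} to the solution given by Proposition \ref{propx}. With $\lambda=1/\delta_j(y,r)$, we find
\[
c\,\delta_j(y,r)^{-1/s}\le C+C/\delta_k(y,r)
\]
for all $|y-y_0|\le R$ and $r\le r_0$, with constants independent of $y$ and $r$. Since $\delta_k$ is bounded, this gives $\delta_k(y,r)^s\le C\delta_j(y,r)$. Every compact subset of $U$ is covered by finitely many such balls $B(y_0,R)$, and (C1) follows.

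{\it Proof of} (C2). Let $\ell$ be the least integer greater than $2(s-1)$, so that $\Sigma_j(s)=\{\ord a_j\ge\ell\}$. If this set were not discrete, \eqref{growthy} and \eqref{apriori} would give
\[
c\lambda^{1/s}\le C+C\lambda^{2/(\ell+2)}
\]
for all large $\lambda$. This is impossible, because $2/(\ell+2)<1/s$. \qed

\subsection{Proof that (iii) implies (i)}

Let $Pu=f\in G^s(W)$, and recall that $u\in C^\infty(W)$. We work near a point of $W$ which, after a translation in $x$, is $(y_0,0)$. The set $\Sigma_j(s)$ is closed in $U$ and discrete. We can therefore choose $R,b>0$ so that $D=B(y_0,4R)$ satisfies the hypotheses of Proposition \ref{propres} and $\overline D\times[-3b,3b]^d\subset W$. It suffices to show that
\begin{equation}\label{goal}
\|\partial_{x_j}^Nu(\cdot,x)\|_{L^2(B(y_0,R))}\le C^{N+1}N^{sN}\qquad\text{for all }x\in[-b,b]^d,\ N\ge1 .
\end{equation}
In the rest of this proof $C$ does not depend on $N$ or $x$.

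{\it Localisation.} Fix $\chi\in C_c^\infty(D)$ equal to $1$ in $B(y_0,3R)$. Let $\chi_N(x)$ be the tensor product of $d$ copies of a one-dimensional Ehrenpreis cut-off function, supported in $(-3b,3b)$ and equal to $1$ on $[-2b,2b]$. Then \eqref{Ehr} holds. For $v=\chi\chi_Nu$ we have
\[
Pv=f_N+g_0+\sum_{k=1}^d(g_k^++g_k^-),
\]
where
\begin{align*}
f_N&=\chi\chi_Nf,\\
g_0&=\chi_N\big(2A\nabla\chi\cdot\nabla_yu+u\dv(A\nabla\chi)\big),\\
g_k^\pm&=\mathbf 1_{\{\pm x_k>0\}}\,\chi a_k\big(2\partial_{x_k}\chi_N\,\partial_{x_k}u+u\,\partial_{x_k}^2\chi_N\big).
\end{align*}
All these functions are smooth and compactly supported in $D\times(-3b,3b)^d$. The function $g_0$ vanishes for $y\in B(y_0,3R)$, and $g_k^\pm$ is supported in $\{\pm x_k\ge2b\}$. By \eqref{Ehr}, the derivatives of $g_0$ and $g_k^\pm$ of any fixed order are bounded independently of $N$.

The partial Fourier transform gives $H_\xi\widehat v(\cdot,\xi)=-\widehat{Pv}(\cdot,\xi)$. Hence, for $x\in[-b,b]^d$, we have in $B(y_0,R)$
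\begin{equation}\label{dec}
\partial_{x_j}^Nu(\cdot,x)=-(2\pi)^{-d}\Big(I(f_N)+I(g_0)+\sum_{k=1}^d\big(I(g_k^+)+I(g_k^-)\big)\Big),
\end{equation}
where
\[
I(g)=\int_{\RR^d}e^{ix\cdot\xi}(i\xi_j)^NH_\xi^{-1}\widehat g(\cdot,\xi)\,d\xi .
\]
These integrals converge absolutely in $L^2(D)$. We estimate them in turn, using the elementary inequality
\begin{equation}\label{elem}
\sup_{t\in\RR}\ \langle t\rangle^Ne^{-c\langle t\rangle^{1/s}}\le C^NN^{sN}.
\end{equation}

{\it Estimate of $I(f_N)$.} Since $f\in G^s$ and $s\ge1$, Leibniz' formula and \eqref{Ehr} give
\[
|\partial_x^\alpha\partial_{x_j}^Nf_N|\le C^{N+1}N^{sN}\qquad\text{for }|\alpha|\le d+1 .
\]
Therefore $|\xi_j|^N\|\widehat{f_N}(\cdot,\xi)\|_{L^2(D)}\le C^{N+1}N^{sN}\langle\xi\rangle^{-d-1}$. Proposition \ref{propres}(a) with $\sigma=0$ yields
\begin{equation}\label{I1}
\|I(f_N)\|_{L^2(D)}\le C^{N+1}N^{sN}.
\end{equation}

{\it Estimate of $I(g_0)$.} We have $\|\widehat{g_0}(\cdot,\xi)\|_{L^2(D)}\le C\langle\xi\rangle^{-d-1}$, and $\widehat{g_0}(\cdot,\xi)$ vanishes in $B(y_0,2R)$. By Proposition \ref{propres}(b) and \eqref{elem},
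\begin{equation}\label{I2}
\|I(g_0)\|_{L^2(B(y_0,R))}\le C\int_{\RR^d}|\xi_j|^Ne^{-\tau(\xi_j)}\langle\xi\rangle^{-d-1}d\xi\le C^{N+1}N^{sN}.
\end{equation}

{\it Estimate of $I(g_k^\pm)$.} We treat $g=g_k^+$; for $g_k^-$ one reverses the sign of $\sigma$ below. Let $\zeta=\xi-i\sigma e_k$ with $\sigma\ge0$. Since $x_k\ge2b$ on the support of $g$, integration by parts gives, for every integer $M\ge0$,
\begin{equation}\label{PW}
\|\widehat g(\cdot,\zeta)\|_{L^2(D)}\le C_M\langle\xi\rangle^{-M}e^{-2b\sigma},
\end{equation}
with $C_M$ independent of $N$. For $x\in[-b,b]^d$ we also have $|e^{ix\cdot\zeta}|\le e^{b\sigma}$.

Fix the variables $\xi_l$, $l\ne k$. The operator $H_\zeta$ depends polynomially on $\zeta_k$. By Proposition \ref{propres}(a), its inverse is bounded on the closed region $\{0\le\sigma\le\tau(\xi_j)\}$ of the $\zeta_k$-plane, and holomorphic in a neighbourhood of it. This region is a strip if $k\ne j$, and lies between the real axis and a curve if $k=j$. In both cases Cauchy's theorem allows us to move the integration in $\zeta_k$ from the real axis to
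\[
\zeta_k=\xi_k-i\tau(\xi_j).
\]
Indeed, the vertical segments at infinity contribute nothing, by \eqref{PW} with $M=N+2$.

Since $s\ge1$, on the new contour we have $|d\zeta_k|\le C\,d\xi_k$ and $|\zeta_j|\le C\langle\xi_j\rangle$. Using \eqref{PW} with $M=d+1$, and then \eqref{elem}, we obtain
\begin{equation}\label{I3}
\|I(g_k^+)\|_{L^2(D)}\le C^{N+1}\int_{\RR^d}\langle\xi_j\rangle^Ne^{-b\tau(\xi_j)}\langle\xi\rangle^{-d-1}d\xi\le C^{N+1}N^{sN}.
\end{equation}

Estimate \eqref{goal} follows from \eqref{dec}, \eqref{I1}, \eqref{I2} and \eqref{I3}. \qed

\subsection{Regularity in all the variables}

If $P$ is $G^s$-hypoelliptic, then (ii), and hence (iii), holds for every $j$.

Conversely, assume (iii) for every $j$, and let $Pu\in G^s(W)$. Since $A$ is positive definite, the characteristic set of $P$ is contained in $\{\eta=0\}$. Therefore $\WF_s(u)\subset\{\eta=0\}$.

Let $z\in W$, and let $\chi_N$ be Ehrenpreis cut-off functions in all the variables, supported in a fixed compact subset of $W$ and equal to $1$ in a fixed neighbourhood of $z$. By (i), $u$ is of class $G^s$ in every $x_j$. Leibniz' formula and \eqref{Ehr} then give
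\[
\|\partial_{x_j}^N(\chi_Nu)\|_{L^1}\le C^{N+1}N^{sN}\qquad\text{for }j=1,\dots,d .
\]
So the Fourier transform of $\chi_Nu$ in all the variables is bounded by $C(CN^s/|\xi|)^N$. In the cone $\{|\eta|<|\xi|\}$, this is at most $C(CN^s/|(\eta,\xi)|)^N$ with a larger $C$. The sequence $\chi_Nu$ is bounded, so $\WF_s(u)$ contains no point above $z$ with $\eta=0$. Thus $\WF_s(u)$ is empty and $u\in G^s(W)$. The proof of Theorem \ref{th} is complete. \qed

\subsection{Proof of Corollary \ref{corrat}}\label{secrat}

Let $\ell_j$ be the largest integer $\ell\ge0$ such that $y_0$ is a non-isolated point of $\{\ord a_j\ge\ell\}$. Condition (C2) holds in some neighbourhood of $y_0$ if and only if $s\ge1+\ell_j/2$.

For (C1) we use globally subanalytic functions, that is, functions definable in the structure $\RR_{\rm an}$, see \cite{vdDM}. This structure is o-minimal and polynomially bounded, with rational exponents. We need the following case of \cite[Proposition 5.2]{Mi}. If $\mu(R,t)$ is a positive globally subanalytic function on $(0,R_0)\times(0,1)$, there is a finite set $\Theta$ of rational numbers such that, for each $R$, the function $t^{-\theta}\mu(R,t)$ has a finite positive limit as $t\to0$ for some $\theta=\theta(R)\in\Theta$.

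Choose $R_0$ with $\overline{B(y_0,2R_0)}\subset U$. For fixed $k$, set
\[
\mu(R,t)=\inf\big\{\delta_j(y,r):\ |y-y_0|\le R,\ 0<r\le R,\ \delta_k(y,r)\ge t\big\},
\]
with the value $1$ if this set is empty, which does not happen for small $t$. The function $\mu$ is globally subanalytic, since it is defined by a first-order formula from the restrictions of $a_j$ and $a_k$ to $\overline{B(y_0,2R_0)}$. It is positive, because $\delta_k(y,r)\ge t$ forces $r\ge ct$, and then $\delta_j(y,r)$ is bounded below by Lemma \ref{lempoly}.

An inequality $\delta_k^s\le C\delta_j$ holds for all $|y-y_0|\le R$ and $r\le R$ if and only if $\mu(R,t)\ge ct^s$ for small $t$, that is, if and only if $s\ge\theta(R)$. Restricting $r$ to a smaller interval $(0,r_0]$ makes no difference, since $\delta_j$ is bounded below for $r\ge r_0$. The function $\theta(R)$ is non-decreasing and takes finitely many values, so it equals a rational constant $\theta_{jk}$ for all small $R$. The corollary follows from Theorem \ref{th} and Remark \ref{remcomp}, with
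\[
s_j(y_0)=\max\big\{1+\ell_j/2,\ \theta_{j1},\dots,\theta_{jd}\big\}.
\]
\qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{ABM} P. Albano, A. Bove and M. Mughetti, Analytic hypoellipticity for sums of squares and the Treves conjecture, \emph{J. Funct. Anal.} 274 (2018), 2725--2753.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, Nonanalytic-hypoellipticity for some degenerate elliptic operators, \emph{Bull. Amer. Math. Soc.} 78 (1972), 483--486.

\bibitem{BM1} A. Bove and M. Mughetti, Analytic hypoellipticity for sums of squares and the Treves conjecture, II, \emph{Anal. PDE} 10 (2017), 1613--1635.

\bibitem{BM2} A. Bove and M. Mughetti, Gevrey regularity for a class of sums of squares of monomial vector fields, \emph{Adv. Math.} 373 (2020), 107323.

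\bibitem{BT} A. Bove and D. S. Tartakoff, Optimal non-isotropic Gevrey exponents for sums of squares of vector fields, \emph{Comm. Partial Differential Equations} 22 (1997), 1263--1282.

\bibitem{Ch1} M. Christ, Intermediate optimal Gevrey exponents occur, \emph{Comm. Partial Differential Equations} 22 (1997), 359--379.

\bibitem{Ch2} M. Christ, Hypoellipticity: geometrization and speculation, arXiv:math/9801142.

\bibitem{DZ} M. Derridj and C. Zuily, R\'egularit\'e analytique et Gevrey d'op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{J. Math. Pures Appl.} 52 (1973), 65--80.

\bibitem{vdDM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{Fe} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

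\bibitem{Gr} V. V. Grushin, On a class of elliptic pseudodifferential operators degenerate on a submanifold, \emph{Math. USSR-Sb.} 13 (1971), 155--185.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Ho} T. Hoshiro, Hypoellipticity for infinitely degenerate elliptic and parabolic operators of second order, \emph{J. Math. Kyoto Univ.} 28 (1988), 615--632.

\bibitem{KS} L. Korobenko and E. T. Sawyer, Sums of squares III: hypoellipticity in the infinitely degenerate regime, arXiv:2107.12451.

\bibitem{Ma} T. Matsuzawa, Gevrey hypoellipticity for Grushin operators, \emph{Publ. Res. Inst. Math. Sci.} 33 (1997), 775--799.

\bibitem{Mi} C. Miller, Expansions of the real field with power functions, \emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.

\bibitem{Ol} O. A. Oleinik, On the analyticity of solutions of partial differential equations and systems, \emph{Ast\'erisque} 2--3 (1973), 272--285.

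\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, 1973.

\bibitem{Ta} D. S. Tartakoff, The local real analyticity of solutions to $\Box_b$ and the $\bar\partial$-Neumann problem, \emph{Acta Math.} 145 (1980), 177--204.

\bibitem{Tr} F. Treves, Analytic hypo-ellipticity of a class of pseudodifferential operators with double characteristics and applications to the $\bar\partial$-Neumann problem, \emph{Comm. Partial Differential Equations} 3 (1978), 475--642.

\end{thebibliography}

\end{document}
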